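\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}

\title{Heat generation at the contact points of plasmonic nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the full Maxwell system for a three-dimensional cluster of smooth metallic particles that touch or nearly touch. The shapes are arbitrary, provided that the contacts are nondegenerate. We let the loss $\delta$ and the gap width $h$ tend to zero together. For every negative permittivity other than $-1$, we prove that the field has a limit when $\delta\gg\sqrt h$, and that the heat converges to point sources at the contacts. These sources are nonzero for almost every incident plane wave. Each hot spot has size of order $\delta$ and an explicit radial profile. Unless the gap is rotationally symmetric to second order, the hot spot collapses onto the line along which the gap opens most slowly. We derive the corresponding temperature profile, whose amplitude is of order $1/\delta$, and we show that the threshold $\sqrt h$ cannot be lowered.
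\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35Q61, 35P25, 35S05, 78A45.}

\noindent{\footnotesize Key words: close-to-touching nanoparticles, heat generation, limiting absorption principle, Neumann--Poincar\'e operator, Maxwell's equations.}

\section{Introduction}

The goal of this paper is to determine how much heat is produced by close-to-touching plasmonic particles, and where it is produced. Narrow gaps between metallic particles are a standard device for concentrating light, and the resulting temperature is the quantity that matters in photothermal applications.

Ammari, Romero and Ruiz \cite{ARR} expressed the temperature of small two-dimensional particles through the Neumann--Poincar\'e operator. They observed that nearly touching particles can heat very differently from isolated ones, and noted that a finer analysis requires control of the eigenfunctions as the gap closes. The difficulty is that the number of eigenvalues near the working permittivity then grows without bound. Expansions whose errors involve the distance to the spectrum give no information when the loss and the gap are both small.

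Earlier results on this limit concern two dimensions or special shapes. Bonnetier and Triki \cite{BT} found the asymptotics of each fixed eigenvalue for two planar inclusions. Jung and Lim \cite{JL} diagonalized the operator for touching disks and showed that its spectrum is absolutely continuous. Schnitzer \cite{Sch} treated nearly touching spheres by matched asymptotics. In the physics literature, touching cylinders and spheres are predicted to absorb light even when the loss vanishes, because surface plasmons travel towards the contact and never return \cite{Aub,FMP,NNB}. The analogous effect has been established for corners and conical tips \cite{BCC,BCR,Per}, where dilation invariance permits the use of the Mellin transform. A tangential contact has no such invariance. To our knowledge, no limiting absorption principle was known for general touching bodies in three dimensions, even in the quasi-static approximation.

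Here we prove such a principle for the full Maxwell system, at every frequency, and with gaps that close together with the loss. We identify the sharp relation between these two parameters, the limiting distribution of heat, and the temperature. One consequence has no counterpart for disks or spheres: at a generic contact the heat is deposited along a line.

The starting point is that the square of the interaction between the particles is a pseudodifferential operator of type $(1,\frac12)$, uniformly in the gap. Its rays are the zero-energy orbits of the anisotropic Kepler problem, with position and momentum exchanged. This allows us to borrow several ideas from other settings. The function spaces are those of Agmon and H\"ormander \cite{AH}. The monotone quantity is the one known for the anisotropic Kepler problem \cite{Dev}, and we use it as a Morawetz multiplier, as is done in \cite{PV} for the Helmholtz equation. That unstable directions carry no energy was proved for Schr\"odinger-type operators by Herbst and Skibsted \cite{HS} and by Hassell, Melrose and Vasy \cite{HMV}. We prove the versions of these facts that we need.

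Section \ref{s:set} contains the model and the statements. Section \ref{s:pre} reduces Maxwell's equations to a scalar equation on the particle surfaces. Section \ref{s:heat} analyzes that equation and proves the four theorems. The estimates for layer potentials near a contact are given in Appendix \ref{s:app}.

\section{Setting of the problem and the main results}\label{s:set}

Let $D=D_1\cup\dots\cup D_N$, where the $D_j\subset\R^3$ are disjoint bounded connected open sets with $\mathcal C^\infty$ boundaries. We assume that $\R^3\setminus\overline D$ is connected and that the boundaries meet at a finite, nonzero number of \emph{contact points}. In Cartesian coordinates $\x=(x,x_3)$ centered at a contact point $c$, the two boundaries through $c$ are graphs $x_3=f_\pm(x)$ with $\nabla f_\pm(0)=0$. We assume that the contact is nondegenerate:
\begin{equation}\label{e:Q}
f_+(x)-f_-(x)=Q(x)+O(|x|^3),\qquad Q(x)=a_1x_1^2+a_2x_2^2,\qquad 0<a_1\le a_2 .
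\end{equation}
The numbers $a_1,a_2$ depend on $c$. The particles occupy
\[
D^h=\bigcup_j\,(D_j+t_j),\qquad |t_j|\le h,
\]
where the translations $t_j$ are arbitrary as long as the sets $D_j+t_j$ stay disjoint. Touching particles are allowed.

Let $k>0$ be the wavenumber in the host medium and $\eps$ the relative permittivity of the nonmagnetic particles, with loss $\delta:=\Im\eps>0$. Given an entire solution $E^i$ of the free Maxwell system, the electric field solves
\begin{equation}\label{e:max}
\left\{\begin{array}{l}
\nabla\times\nabla\times E-k^2\big(1+(\eps-1)\chi(D^h)\big)E=0\quad\mbox{in }\R^3,\\[3pt]
E-E^i\mbox{ satisfies the Silver--M\"uller radiation condition},
\end{array}\right.
\end{equation}
where $\chi$ is the indicator function. Up to a constant factor, the heat source is $J:=\delta|E|^2\chi(D^h)$. As in \cite{ARR}, the temperature elevation $\tau$ solves
\begin{equation}\label{e:heat}
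\mathsf C\,\p_t\tau-\nabla\cdot\gamma\nabla\tau=J\quad\mbox{in }\R^3\times(0,\infty),\qquad\tau(\cdot,0)=0 .
\end{equation}
The heat capacity $\mathsf C$ and the conductivity $\gamma$ take fixed positive values $\mathsf C_D,\gamma_D$ in $D^h$ and $\mathsf C_m,\gamma_m$ outside.

In the first three theorems, limits are taken along any sequence such that
\begin{equation}\label{e:reg}
\eps\to\eps_0\in(-\infty,0)\setminus\{-1\},\qquad \sqrt h/\delta\to0 .
\end{equation}
All the limiting objects are independent of the sequence.

\begin{thm}\label{t:lap}
Assume \eqref{e:reg}.
\begin{enumerate}
\item[(i)] The field $E$ converges in $H^{-1/3}_{loc}(\R^3)$, and locally uniformly outside $\overline D$.
\item[(ii)] There are numbers $W_c\ge0$, one for each contact point, such that
\[
\int_{\R^3}G\,J\,d\x\to\sum_cW_c\,G(c)\qquad\mbox{for every continuous function }G .
\]
\item[(iii)] Let $E^i=(d\times v)e^{ikd\cdot\x}$. Then $W_c>0$ at every contact point, unless $(d,v)$ belongs to a proper real-analytic subset of $\mathbb S^2\times\R^3$.
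\end{enumerate}
\end{thm}

The next theorem resolves each point source on the length scale
\[
\ell:=\frac{4\delta}{a_1\,|\eps_0^2-1|}.
\]

\begin{thm}\label{t:spot}
Assume \eqref{e:reg} and let $c$ be a contact point. There is a measure $\omega_c\ge0$ of mass $W_c$, carried by the unit tangent vectors $\e$ with $Q(\e)=a_1$, such that
\[
\int_{\R^3}G\Big(\frac{\x-c}{\ell}\Big)J(\x)\,d\x\to\int\!\!\int_0^\infty G\Big(\frac{\e}{s}\Big)e^{-s}\,ds\,d\omega_c(\e)\qquad\mbox{for all }G\in\mathcal C_c(\R^3).
\]
In particular, the heat produced within distance $r\ell$ of $c$ tends to $W_ce^{-1/r}$. If $a_1<a_2$, the limit is carried by the $x_1$-axis.
\end{thm}

\begin{thm}\label{t:temp}
Assume \eqref{e:reg}, and let $t>0$ and $1\le r<3$. Let $K_0$ be the heat kernel of \eqref{e:heat} for the touching cluster $D$. Then, in $L^r_{loc}(\R^3)$,
\begin{align*}
\tau(\x,t)&\to\sum_cW_c\int_0^tK_0(\x,c,t')\,dt',\\
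\ell\,\tau(c+\ell\y,t)&\to U_c(\y):=\frac1{4\pi\gamma_D}\int\!\!\int_0^\infty\frac{e^{-s}\,ds\,d\omega_c(\e)}{|\y-\e/s|}.
\end{align*}
Consequently
\[
\liminf\ \delta\,\|\tau(\cdot,t)\|_{L^\infty}\ \ge\ \frac{a_1|\eps_0^2-1|\,W_c}{16\pi\gamma_D}.
\]
If $a_1<a_2$ and $W_c>0$, then $\delta\|\tau(\cdot,t)\|_{L^\infty}\to\infty$.
\end{thm}

When the gaps are too wide compared with the loss, the heating disappears on average. Write $\mathcal W(\eps)=\int J\,d\x$ for the total heat.

\begin{thm}\label{t:sharp}
Let $E^i$ be a plane wave and $I\subset(-\infty,0)\setminus\{-1\}$ a compact interval. Suppose that the particles of $D^h$ are at mutual distances at least $h/C$, with $C$ fixed. Then
\[
\int_I\mathcal W(\eps'+i\delta)\,d\eps'\to0\qquad\mbox{as }h\to0\mbox{ and }\delta/h\to0 .
\]
If the $D_j$ are bodies of revolution about a common axis and the $t_j$ are parallel to it, the same holds as $h\to0$ and $\delta/\sqrt h\to0$.
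\end{thm}

\begin{rmk}
By Theorem \ref{t:lap}, Fubini's theorem and Fatou's lemma, for almost every plane wave this integral stays away from zero when $\delta\to0$ and $\sqrt h/\delta\to0$. Hence the scale $\sqrt h$ in \eqref{e:reg} is optimal, already for two spheres.
\end{rmk}

\begin{rmk}
Take two identical parallel ellipsoids with semi-axes $r_1\ge r_2$ and $r_3$, touching at the ends of the third axis. Then $\ell=4\delta r_1^2/(r_3|\eps_0^2-1|)$. As soon as $r_1>r_2$, the hot spot lies on the line parallel to the first axis, whatever the illumination.
\end{rmk}

Below, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ are the $L^2$ norm and inner product, the latter being linear in the first argument. Constants do not depend on $h$ or $\delta$.

\section{Preliminaries}\label{s:pre}

\subsection{Function spaces and symbols}

Let $\Sigma$ be the disjoint union of the surfaces $\p D_j$. Functions on the translated particles are regarded as functions on $D$ or $\Sigma$. At distance $1/R$ from a contact point, the relevant waves have frequency of order $R^2$. We therefore count orders in half derivatives and put $X^l=H^{l/2}(\Sigma)$. For $R=1,2,4,\dots$, let $\Delta_R$ be the spectral projection of $(1-\Delta_\Sigma)^{1/4}$ on $[R,2R)$, and set
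\[
\|f\|_B=\sum_RR^{1/2}\|\Delta_Rf\|,\quad\|\psi\|_{B^*}=\sup_RR^{-1/2}\|\Delta_R\psi\|,\quad\|f\|_{B_2^*}=\sup_RR^{3/2}\|\Delta_Rf\| .
\]
The embeddings $X^{2/3}\subset B$ and $B^*\subset X^{-2/3}$ are compact.

Let $S^l$ be the class of symbols with
\[
|\p_x^\alpha\p_\xi^\beta m|\le C_{\alpha\beta}\la\xi\ra^{(l+|\alpha|)/2-|\beta|},
\]
which is H\"ormander's class $S^{l/2}_{1,1/2}$, and let $\Psi^l$ be the corresponding operators on $\Sigma$. They map $X^t$ to $X^{t-l}$ for every $t$. By interpolation, $\Psi^0$ preserves $B$, $B^*$ and $B^*_2$, and $\Psi^{-2}$ maps $B^*$ to $B_2^*$.

Each contact point gives two \emph{contact charts}, one on each surface, with the coordinate $x$ of \eqref{e:Q}. In a chart we multiply functions by the square root of the area element, so that the inner product is that of $L^2(dx)$. We write $\Op(m)$ for the Weyl quantization, localized by a fixed cutoff equal to one near $x=0$. Given $\psi$, we put
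\[
w(m)=\la\Op(m)\psi,\psi\ra ,
\]
and we write $w_n$ for the form associated with $\psi_n$. We use the composition formula and the Fefferman--Phong inequality \cite[Sections 18.5 and 18.6]{Hor}. For $m\in S^l$ and $m'\in S^{l'}$, one of them supported near $x=0$, they read
\begin{gather}
\Op(m)\Op(m')-\Op\big(mm'+\tfrac1{2i}\{m,m'\}\big)\in\Psi^{l+l'-2},\label{e:comp}\\
m\ge0\ \Longrightarrow\ w(m)\ge-C\|\psi\|^2_{X^{l/2-1}},\label{e:FP}
\end{gather}
with $\{m,m'\}=\p_\xi m\cdot\p_xm'-\p_xm\cdot\p_\xi m'$. The bounds are uniform on bounded sets of symbols. A symbol bounded in $S^l$ and supported in $|\xi|\ge R^2/C$ is $O(R^{-t})$ in $S^{l+t}$ for every $t\ge0$.

Let $\Omega=\{(x,\xi):x\ne0,\ \xi\ne0\}$. For $q\in\mathcal C_c^\infty(\Omega)$ we put $q_R(x,\xi)=q(Rx,\xi/R^2)$. Then $R^lq_R$ is bounded in $S^l$ for every real $l$. If $\psi_n$ is bounded in $B^*$ and $R_n\to\infty$, then \eqref{e:comp}, \eqref{e:FP} and a diagonal argument give a subsequence and, in each chart, a Radon measure $\mu\ge0$ on $\Omega$ such that
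\begin{equation}\label{e:meas}
R_n^{-1}w_n(q_{R_n})\to\int q\,d\mu,\qquad R_n^{-1}\|\Op(q_{R_n})\psi_n\|^2\to\int|q|^2d\mu .
\end{equation}
We call $\mu$ a \emph{measure of $(\psi_n)$ at scale $R_n$}. If $\psi_n=\psi$ is fixed, we call it a \emph{measure at infinity} of $\psi$. Replacing $R_n$ by a multiple shows that the dilations $(x,\xi)\mapsto(x/t,t^2\xi)$ preserve the set of measures at infinity, up to constant factors.

\subsection{Reduction of Maxwell's equations to the surface}

Let $T^k=-(k^2+\nabla\nabla\cdot)N_k$, where $N_k$ is convolution with $e^{ik|\x|}/(4\pi|\x|)$, and let $T^k_h$ be its compression to $D^h$. Then $E=E^i+(1-\eps)T^k[\chi(D^h)E]$ in $\R^3$, and \eqref{e:max} is equivalent to
\begin{equation}\label{e:LS}
(z-T_h^k)E=F\quad\mbox{in }D^h,\qquad z=\frac1{1-\eps},
\end{equation}
with $F=zE^i$. The imaginary part of $T^k_h$ is $-\F^*\F$, where
\[
\F E(\theta)=\frac{k^{3/2}}{4\pi}(I-\theta\theta^t)\int_{D^h}e^{-ik\theta\cdot\x}E\,d\x,\qquad\theta\in\mathbb S^2,
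\]
is the far-field map. Since $\Im z>0$, equation \eqref{e:LS} has a unique solution in $L^2$, and
\begin{equation}\label{e:opt}
\Im z\,\|E\|^2+\|\F E\|^2=\Im\la F,E\ra .
\end{equation}

We work in the space of fields that are divergence free in each particle, which $T^k_h$ preserves. It is the orthogonal sum of the gradients of harmonic functions and the space $\N$ of divergence-free fields with zero normal trace. Let $\Lambda$ be the direct sum of the interior Dirichlet-to-Neumann maps. We represent a harmonic gradient $\nabla u$ by $\psi=\Lambda^{1/2}(u|_\Sigma)$. This is an isometry onto the functions with zero mean on each $\p D_j$. A field $E$ thus becomes a pair $(E_\Sigma,E_\N)$, where $E_\Sigma=\Lambda^{-1/2}(\nu\cdot E)$ and $\nu$ is the outward normal.

We denote by $\XX^l$, $\BB$, $\BB^*$ the spaces of such pairs with $E_\N\in\N$ and with $E_\Sigma$ in $X^l$, $B$, $B^*$, respectively. Harmonic extension gives $\XX^{-2/3}\subset H^{-1/3}(D)$. On this space, extension by zero into $H^{-1/3}(\R^3)$ is bounded.

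The static operator $T_h^0$ vanishes on $\N$. On the first component it acts as $\Lambda^{1/2}\mathcal S_h\Lambda^{1/2}$, where $\mathcal S_h$ is the single-layer operator with kernel $1/(4\pi|\x-\y|)$. For separated particles, this operator is similar to the restriction of $\frac12I-\mathcal K^*_{D^h}$ to mean-zero densities, $\mathcal K^*_{D^h}$ being the Neumann--Poincar\'e operator. Its diagonal blocks are independent of $h$ and equal $\frac12I$ up to classical operators of order $-1$, which belong to $\Psi^{-2}$. Let $\M_h$ be the off-diagonal part, and put
\[
P_h=4\M_h^2 .
\]
Both operators are real and self-adjoint. The following lemma is proved in Appendix \ref{s:app}.

\begin{lem}\label{l:symb}
The operators $\M_h$ are uniformly bounded on every $X^l$ and converge strongly to $\M_0$. The family $P_h$ is bounded in $\Psi^0$ and uniformly smoothing away from the contact points. In each contact chart, for $|\xi|\ge1$, its symbol belongs to
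\[
e^{-2p}+S^{-1}+\sqrt h\,S^1,\qquad p(x,\xi):=Q(x)|\xi|,
\]
with uniform bounds.
\end{lem}

Write $T^k_h=\big((\frac12+\M_h)\oplus0\big)+L_h$. The operator $T^k-T^0$ gains two derivatives, so it maps compactly supported elements of $H^{-1/3}$ to $H^{5/3}_{loc}$. It follows that $L_h$ maps bounded sets of $\XX^{-2/3}$ into a compact subset of $\BB$ that does not depend on $h$, and that $L_h\to L_0$ strongly. Moreover $(L_0E)_\Sigma\in B_2^*$ if $E\in\BB^*$. By density,
\begin{equation}\label{e:imL}
\Im\la L_0E,E\ra=-\|\F E\|^2\qquad\mbox{for }E\in\XX^{-2/3}.
\end{equation}
With $\psi=E_\Sigma$ and $\lambda=z-\frac12$, equation \eqref{e:LS} reads
\begin{equation}\label{e:sys}
(\lambda-\M_h)\psi=(F+L_hE)_\Sigma,\qquad zE_\N=(F+L_hE)_\N .
\end{equation}
Therefore
\begin{equation}\label{e:P}
(P_h-\zeta)\psi=f,\qquad\zeta=4\lambda^2=\Big(\frac{\eps+1}{\eps-1}\Big)^2,\qquad f=-4(\lambda+\M_h)(F+L_hE)_\Sigma .
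\end{equation}
We write $z_0,\lambda_0,\zeta_0$ for the values at $\eps_0$. Then $\zeta_0=e^{-2\kappa}$ for some $\kappa>0$, and
\begin{equation}\label{e:eta}
\eta:=\frac{|\Im\zeta|}{\Re\zeta}=\frac{4\delta}{|\eps_0^2-1|}\,(1+o(1)).
\end{equation}
If $-1<\eps_0<0$, then $\lambda_0>0$ and $\Im\zeta>0$. If $\eps_0<-1$, both signs are reversed. In the second case we apply all definitions and statements about $(P_h-\zeta)\psi=f$ to $\bar\psi,\bar f,\bar\zeta$, which is possible because $P_h$ is real. We may thus assume $\Im\zeta\ge0$ in the scalar equation.

\begin{lem}\label{l:rel}
If $E\in\BB^*$ satisfies $(z_0-T_0^k)E=0$ and $\F E=0$, then $E=0$.
\end{lem}

\begin{proof}
The field $\tilde E=(1-\eps_0)T^k[\chi(D)E]\in H^{-1/3}_{loc}$ equals $E$ in $D$. It vanishes outside $\overline D$ by Rellich's lemma. No nonzero element of $H^{-1/3}$ is supported on finitely many smooth surfaces, so $\tilde E=\chi(D)E$. Hence $\tilde E$ has compact support and solves $\nabla\times\nabla\times\tilde E=k^2\eps_0\tilde E$ in $\R^3$. Taking the Fourier transform gives $\tilde E=0$.
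\end{proof}

\section{Heat generation}\label{s:heat}

\subsection{Rays near a contact point}\label{s:rays}

Fix a contact chart and let $A=\mathrm{diag}(a_1,a_2)$. We have $\{e^{-2p},m\}=2e^{-2p}Vm$, where
\[
V=-Q(x)\frac{\xi}{|\xi|}\cdot\p_x+2|\xi|\,Ax\cdot\p_\xi .
\]
Define
\[
\rho=(\xi\cdot A^{-1}\xi)^{1/4},\qquad\sigma=\frac{|\xi|}{\rho^2}\in[\sqrt{a_1},\sqrt{a_2}],\qquad b=\frac{x\cdot\xi}{\rho\sqrt p}.
\]
From $Vp=0$, $V(x\cdot\xi)=p$ and $V\rho^4=4|\xi|\,x\cdot\xi$ we obtain
\begin{equation}\label{e:V}
V\rho=\sqrt p\,\sigma b,\qquad Vb=\frac{\sqrt p}{\rho}\,(1-\sigma b^2)\ge0 .
\end{equation}
The sign follows from the Cauchy--Schwarz inequality, since $\sigma b^2=(x\cdot\xi)^2/\big((x\cdot Ax)(\xi\cdot A^{-1}\xi)\big)$.

Suppose that $b$ is constant on a trajectory. Then $\xi$ is parallel to $Ax$ along it, so the direction of $\xi$ is constant, and hence so is that of $x$. Since $\dot x$ is parallel to $\xi$, both vectors lie along one eigenvector of $A$. We call such a trajectory a \emph{radial ray}. On it $b=\pm b_j$, where $b_j:=a_j^{-1/4}$ and $a_j$ is the eigenvalue. The ray is \emph{outgoing} if $b>0$; in that case $x\to0$ and $|\xi|\to\infty$. The maximum of $b$ is $b_1$, and it is attained exactly on the outgoing radial rays with eigenvalue $a_1$.

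The functions $\sigma$ and $b$ depend only on the angles $\vartheta=\arg x$ and $\varphi=\arg\xi$. On functions of the angles $V$ acts as $|x|Y$, where $Y$ is the vector field on the torus given by
\begin{equation}\label{e:Y}
Y\vartheta=Q(\cos\vartheta,\sin\vartheta)\sin(\vartheta-\varphi),\qquad Y\varphi=2(a_2\sin\vartheta\cos\varphi-a_1\cos\vartheta\sin\varphi).
\end{equation}

We fix three smooth cutoffs with values in $[0,1]$.
\begin{itemize}
\item $\chi_0=\chi_0(p)$ has compact support in $0<p<\infty$ and equals one near $p=\kappa$.
\item $\Theta$ vanishes on $(-\infty,1]$, equals one on $[8,\infty)$, and has $\Theta'>0$ on $(1,8)$. We put $\Theta_R=\Theta(\rho/R)$.
\item $\phi=\phi(\rho)$ is supported in $(2,6)$ and $\sum_{j\in\mathbb Z}\phi(\rho/2^j)^2=1$. Thus $\phi=1$ on $[3,4]$.
\end{itemize}
Real symbols are called \emph{$R$-admissible} if they are bounded in $S^0$ and supported in $\{\rho\ge R,\ C^{-1}\le p\le C\}$. On this set $|x|$ is comparable to $1/\rho$. Hence $g\chi_0\Theta_R$ is $R$-admissible for every smooth real function $g$ of the angles, and $Vm$ is bounded in $S^{-1}$ for admissible $m$. We always take $R$ larger than a fixed large number $R_0$.

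\subsection{Uniform estimates for the surface equation}

In this subsection $(P_h-\zeta)\psi=f$ with $f\in B$ arbitrary, and $\zeta$ is close to $\zeta_0$. For a bounded self-adjoint operator $M$ and $\psi\in L^2$,
\begin{equation}\label{e:comm}
2\Im\la f,M\psi\ra=\la i[P_h,M]\psi,\psi\ra-2\Im\zeta\,\la M\psi,\psi\ra .
\end{equation}

\begin{lem}\label{l:tr}
If $\psi\in L^2$ and $m$ is $R$-admissible, then $|w(Vm-\eta m)|\le C\mathcal E(m)$, where
\[
\mathcal E(m)=\sqrt h\,\|\psi\|^2+R^{-2/3}\|\psi\|_{X^{-2/3}}^2+\big(\|\Op(m)f\|_B+\|\Op(Vm)f\|_B\big)\|\psi\|_{B^*}.
\]
If $h=\eta=0$ and $m$ has compact support, this holds for $\psi\in B^*$, without the first term.
\end{lem}

\begin{proof}
The symbol $m$ is $O(R^{-2/3})$ in $S^{2/3}$. Lemma \ref{l:symb} and \eqref{e:comp} therefore give
\[
i[P_h,\Op(m)]-2\Op(Vm)P_h\in R^{-2/3}\Psi^{-4/3}+\sqrt h\,\Psi^0 .
\]
Insert this in \eqref{e:comm}, use $P_h\psi=\zeta\psi+f$, take real parts and divide by $2\Re\zeta$.
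\end{proof}

The operators $\Op(m)$ and $\Op(Vm)$ are bounded on $B$, and they are $O(R^{-1/3})$ from $X^1$ to $B$. Hence $\|\Op(m)f\|_B+\|\Op(Vm)f\|_B\to0$ as $R\to\infty$, uniformly for $f$ in a compact subset of $B$.

Let $Z_R$ be the sum of $\Op(\chi_0\Theta_R)$ over all contact charts, and let $Z=Z_{R_0}$. Dividing the symbol of $I-Z$ by $e^{-2p}-\zeta$ for large $\xi$ shows that $I-Z\in\Psi^0(P_h-\zeta)+\Psi^{-1}+\sqrt h\,\Psi^1$. Thus
\begin{equation}\label{e:ell}
\|\Delta_R(I-Z)\psi\|\le C\big(\|f\|+\|\psi\|_{X^{-1}}+\sqrt h\,R\,\|\psi\|\big).
\end{equation}

\begin{lem}\label{l:unif}
If $\psi\in L^2$, $\eta>0$ and $\sqrt h\le\eta$, then
\[
\|\psi\|_{B^*}^2+\eta\|\psi\|^2\le C\big(\|f\|_B^2+\|\psi\|^2_{X^{-2/3}}\big).
\]
\end{lem}

\begin{proof}
Taking $M=I$ in \eqref{e:comm} gives $\eta\|\psi\|^2\le C\|f\|_B\|\psi\|_{B^*}$. Next take $m=b\chi_0\Theta_R$. Let $q\in\mathcal C_c^\infty(\Omega)$ be real and supported in $1<\rho<8$, with $|q|\le\chi_0$. By \eqref{e:V},
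\[
Vm=\chi_0\sqrt p\,\Big((1-\sigma b^2)\frac{\Theta(\rho/R)}\rho+\sigma b^2\frac{\Theta'(\rho/R)}R\Big)\ge\frac{q_R^2}{CR}.
\]
Lemma \ref{l:tr} and \eqref{e:FP} yield
\begin{equation}\label{e:mor}
R^{-1}\|\Op(q_R)\psi\|^2\le C\big(\eta|w(m)|+\mathcal E(m)\big),\qquad m=b\chi_0\Theta_R .
\end{equation}
Up to a smoothing operator, $Z$ is the sum of $\Op((\chi_0\phi^2)_R)$ over the charts and over dyadic $R$. Each term is localized to frequencies comparable to $R^2$. Therefore $\|Z\psi\|^2_{B^*}$ is bounded by
\[
C\big(\eta\|\psi\|^2+\|f\|_B\|\psi\|_{B^*}+\|f\|_B^2+\|\psi\|^2_{X^{-2/3}}\big).
\]
For $R\le1/\eta$ we have $hR\le\eta$, so \eqref{e:ell} gives the same bound for $R^{-1}\|\Delta_R(I-Z)\psi\|^2$. For $R\ge1/\eta$ we have $R^{-1}\|\Delta_R\psi\|^2\le\eta\|\psi\|^2$. Young's inequality completes the proof.
\end{proof}

We now introduce the radiation condition at the contacts.

\begin{definition}
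An element $\psi\in B^*$ is outgoing if all its measures at infinity vanish on $\{b<0\}$. A field $E\in\BB^*$ is outgoing if $E_\Sigma$ is. For a smooth function $g$ of the angles, the weighted flux of $\psi$ in a chart is
\[
\Phi_R(g)=w\big(g\chi_0\,V\Theta_R\big).
\]
\end{definition}

By \eqref{e:meas}, being outgoing is a linear condition. Along a sequence defining a measure at infinity $\mu$,
\begin{equation}\label{e:flux}
\Phi_{R_n}(g)\to\int g\chi_0\sqrt p\,\sigma b\,\Theta'(\rho)\,d\mu .
\end{equation}

\begin{lem}\label{l:sign}
If $\psi\in B^*$ is outgoing and $(P_0-\zeta_0)\psi=f\in B$, then $\Im\la f,\psi\ra\le0$.
\end{lem}

\begin{proof}
The operator $P_0-\zeta_0$ is elliptic on the support of the symbol of $I-Z_R$, so a parametrix gives $(I-Z_R)\psi\in B$. Also $[P_0,Z_R]\in\Psi^{-2}$, because $V(\chi_0\Theta_R)$ has compact support. Hence \eqref{e:comm} holds with $M=I-Z_R$, and
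\[
\Im\la(I-Z_R)f,\psi\ra=-\sum_{\rm charts}w\big(e^{-2p}\chi_0V\Theta_R\big)+O(R^{-2/3}).
\]
As $R\to\infty$, the left-hand side tends to $\Im\la f,\psi\ra$. The limit of the right-hand side is nonpositive, since $V\Theta_R\ge0$ where $b\ge0$.
\end{proof}

The next lemma connects the scale of the particles with the scale $1/\eta$ at which damping acts. We write $o_R(1)$ for a quantity that satisfies $\lim_{R\to\infty}\limsup_{n\to\infty}|\cdot|=0$.

\begin{lem}\label{l:lim}
Let $(P_{h_n}-\zeta_n)\psi_n=f_n$ with $\psi_n\in L^2$, $\zeta_n\to\zeta_0$, $\eta_n>0$ and $\sqrt{h_n}/\eta_n\to0$. Suppose that $f_n\to f$ in $B$ and $\psi_n\to\psi$ in $X^{-2/3}$. Pass to a subsequence along which $(\psi_n)$ has a measure $\mu^*$ at scale $1/\eta_n$ in each chart.
\begin{enumerate}
\item[(i)] With $q^L=\chi_0(\Theta_{1/L}-\Theta_L)$, we have
\[
\limsup_n\ \eta_n\Big\|\psi_n-\sum_{\rm charts}\Op(q^L_{1/\eta_n})\psi_n\Big\|^2\le\frac CL .
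\]
\item[(ii)] The measure $\mu^*$ is finite and carried by $\{p=\kappa\}$, and $\int(Vq-q)\,d\mu^*=0$ for $q\in\mathcal C_c^\infty(\Omega)$.
\item[(iii)] For every smooth real function $g$ of the angles, the flux of $\psi$ satisfies
\begin{equation}\label{e:bal}
\int g\,d\mu^*=\Phi_R(g)+w_n(\chi_0\Theta_RVg)+o_R(1).
\end{equation}
In particular $\mu^*(\Omega)=\lim_{R\to\infty}\Phi_R(1)$.
\item[(iv)] The limit $\psi$ is outgoing. Its measures at infinity are carried by the outgoing radial rays in $\{p=\kappa\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l:unif}, $\|\psi_n\|_{B^*}$ and $\eta_n\|\psi_n\|^2$ are bounded. In particular $\sqrt{h_n}\|\psi_n\|^2\to0$.

(i) The blocks $\Delta_R\psi_n$ with $R\le C/(L\eta_n)$ contribute $O(1/L)$ to $\eta_n\|\psi_n\|^2$, by the bound in $B^*$. For the high frequencies, use \eqref{e:comm} with $M=\Theta\big(C\eta_nL^{-1}(1-\Delta_\Sigma)^{1/4}\big)$. This operator is $O(\eta_n/L)$ in $\Psi^1$, so its commutator with $P_{h_n}$ has norm $O(\eta_n/L)$. Since $Mf_n\to0$ in $B$, we get $\eta_n\la M\psi_n,\psi_n\ra\le O(1/L)+o(1)$. The number of remaining blocks is bounded for fixed $L$. On them $(I-Z)\psi_n$ has norm $o(\eta_n^{-1/2})$ by \eqref{e:ell}, and $Z$ agrees with $\sum\Op(q^L_{1/\eta_n})$ up to a negligible operator.

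(ii) The bound on $\eta_n\|\psi_n\|^2$ shows that $\mu^*$ is finite. Since $\chi_0$ may have arbitrarily small support, (i) shows that $\mu^*$ is carried by $\{p=\kappa\}$. The transport equation is Lemma \ref{l:tr} with $m=q_{1/\eta_n}$.

(iii) Apply Lemma \ref{l:tr} to $m=g\chi_0\Theta_R$, for which $\mathcal E(m)=o_R(1)$. For fixed $R$ we have $w_n(g\chi_0V\Theta_R)\to\Phi_R(g)$, since the symbol has compact support. By (i), $\eta_nw_n(m)\to\int g\,d\mu^*$.

(iv) The limit solves $(P_0-\zeta_0)\psi=f$. Applying $\Op(q_R)$ to this equation shows that a measure at infinity $\mu$ is carried by $\{p=\kappa\}$. Lemma \ref{l:tr} with $m=q_R$ shows that $\mu$ is invariant under $V$.

Take $g=G(b)$ in \eqref{e:bal}, where $G\ge0$ is nonincreasing and is positive exactly on $(-\infty,0)$. Then $Vg\le0$, and \eqref{e:FP} gives $\liminf_R\Phi_R(g)\ge0$. The integrand in \eqref{e:flux} is nonpositive. Hence $\mu$ vanishes on $\{b<0,\ 1<\rho<8\}$, and by dilation on all of $\{b<0\}$.

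Now take $g=b$. For a fixed large $R$ we get $\limsup_nw_n(\chi_0\Theta_RVb)<\infty$. Let $q\in\mathcal C_c^\infty(\Omega)$ with $0\le q\le\chi_0$. Thin out the sequence $R_j$ that defines $\mu$, so that the $q_{R_j}$ have disjoint supports in $\{\rho\ge8R\}$. Finite sums of the $q_{R_j}$ are then bounded in $S^0$ and are at most $\chi_0\Theta_R$. Using \eqref{e:FP} and letting $n\to\infty$, we see that the partial sums of $\sum_jw(q_{R_j}Vb)$ are bounded above. The terms tend to $\int q\,Vb\,d\mu\ge0$, so this integral vanishes. The support of $\mu$ is therefore an invariant subset of $\{Vb=0\}$, that is, a union of radial rays.
\end{proof}

\subsection{Proof of Theorem \ref{t:lap}}

The proof has four steps.

\medskip\noindent
\textbf{Step 1.} For each $F\in\BB$, the equation $(z_0-T^k_0)E=F$ has exactly one outgoing solution, and $\|E\|_{\BB^*}\le C\|F\|_\BB$. If \eqref{e:reg} holds and $F_n\to F$ in $\BB$, the solutions $E_n$ of \eqref{e:LS} converge to it in $\XX^{-2/3}$.

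\medskip
For uniqueness, let $F=0$ and put $\tilde f=(L_0E)_\Sigma\in B$. By \eqref{e:sys}, $(\lambda_0+\M_0)\psi=2\lambda_0\psi-\tilde f$. Hence \eqref{e:P} gives
\[
\Im\la f,\psi\ra=-8\lambda_0\,\Im\la\tilde f,\psi\ra .
\]
For either sign of $\lambda_0$, Lemma \ref{l:sign} yields $\Im\la\tilde f,\psi\ra\ge0$. The second equation in \eqref{e:sys} shows that $\la(L_0E)_\N,E_\N\ra$ is real. Thus $\Im\la L_0E,E\ra\ge0$. By \eqref{e:imL} and Lemma \ref{l:rel}, $E=0$.

Suppose next that $F_n\to F$ and that $E_n$ is bounded in $\XX^{-2/3}$. Then $L_{h_n}E_n$ is precompact in $\BB$, so $f_n$ is precompact in $B$ and $(E_n)_\N$ is precompact in $\N$. By Lemma \ref{l:unif}, $\psi_n$ is bounded in $B^*$, and hence precompact in $X^{-2/3}$. By Lemma \ref{l:lim}(iv), every limit point of $E_n$ is an outgoing solution with right-hand side $F$.

If the norms of $(z_n-T^k_{h_n})^{-1}:\BB\to\XX^{-2/3}$ were unbounded, we could apply this with $\|E_n\|_{\XX^{-2/3}}=1$ and $F_n\to0$, which contradicts uniqueness. So these norms are bounded, and the claims of Step 1 follow. We also obtain $f_n\to f$ in $B$, so Lemma \ref{l:lim} applies to $\psi_n=(E_n)_\Sigma$.

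Part (i) of the theorem follows from $E=E^i+(1-\eps)T^k[\chi(D^h)E]$.

\medskip\noindent
\textbf{Step 2.} We pass from the surface to the volume, and prove part (ii).

\medskip
Take a subsequence as in Lemma \ref{l:lim} and drop the index $n$. For $G\in\mathcal C_c^\infty(\R^3)$, put $G_\eta=G((\x-c)/\eta)$. We claim that
\begin{equation}\label{e:vol}
\eta\int_{D^h}G_\eta|E|^2\,d\x\to\sum_{{\rm charts\ at}\ c}\int G(x,0)\,d\mu^*(x,\xi).
\end{equation}
The component $E_\N$ is bounded and does not contribute. By Lemma \ref{l:lim}(i), we may replace $\psi$ by $\psi'=\sum\Op(q^L_{1/\eta})\psi$ and let $L\to\infty$ afterwards. The means of $\psi'$ are negligible. Let $u$ be the harmonic function with trace $\Lambda^{-1/2}\psi'$. Green's formula gives
\[
\int_{D^h}G_\eta|\nabla u|^2=\la\Lambda^{-1/2}G_\eta\Lambda^{1/2}\psi',\psi'\ra-\int_{D^h}\bar u\,\nabla G_\eta\cdot\nabla u .
\]
The last integral is $O(1)$, because $\|u\|\le C\|\psi'\|_{H^{-1}}=O(\eta^{3/2})$ and $\|\nabla u\|=O(\eta^{-1/2})$. In the rescaled variable, the trace of $G_\eta$ converges smoothly to $G(x,0)$. By \eqref{e:comp}, $\eta$ times the first term on the right tends to $\sum\int G(x,0)(q^L)^2d\mu^*$. This proves \eqref{e:vol}.

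For $F\in\BB$, use the outgoing solution to define
\[
W_c(F)=\frac{|\eps_0^2-1|}4\sum_{{\rm charts\ at}\ c}\ \lim_{R\to\infty}\Phi_R(1).
\]
By Lemma \ref{l:lim}(i) and (iii) and by \eqref{e:eta}, the total heat tends to $\sum_cW_c$, where $W_c:=W_c(z_0E^i)$. By \eqref{e:vol}, each neighborhood of $c$ receives at least $W_c$ in the limit. This proves (ii).

\medskip\noindent
\textbf{Step 3.} If $W_c$ vanishes on all plane waves, then it vanishes on all of $\BB$.

\medskip
The form $W_c$ is Hermitian, nonnegative and continuous on $\BB$, so its zeros form a closed subspace. This subspace contains $(z_0-T_0^k)\BB$, since elements of $\BB$ are outgoing and have zero flux. Suppose that $E'\in\BB^*$ annihilates it, for the bilinear pairing that extends $\int_DE'\cdot F$. The operator $T^k_0$ is symmetric for this pairing, so $(z_0-T_0^k)E'=0$. Annihilation of the plane waves means that $\F E'=0$. By Lemma \ref{l:rel}, $E'=0$, and the Hahn--Banach theorem gives the claim.

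\medskip\noindent
\textbf{Step 4.} The form $W_c$ does not vanish on all of $\BB$.

\medskip
Assume that it does. We construct a source that must radiate into the contact. Fix a chart at $c$, and a point $(x_0,\xi_0)$ with $\rho=1$ on an outgoing radial ray in $\{p=\kappa\}$. In the variable $y=Rx$, and microlocally near this point, $P_0$ is a semiclassical operator with parameter $1/R$. Its symbol is $e^{-2p}+R^{-1}p_R$, with $p_R$ bounded in $\mathcal C^\infty$.

Since $\p_\xi p\ne0$, the local WKB construction applies. Choose a real phase $S$ with $p(y,\nabla S)=\kappa$ and $\nabla S(x_0)=\xi_0$. Solve the first transport equation with a fixed bump function as datum on a transversal segment. The resulting amplitude $\mathsf a_R$ is bounded in $\mathcal C^\infty$ and supported in a thin tube around the ray. Its modulus is bounded below in a thinner tube.

The function $\rho(\nabla S(y))$ increases along the tube. Let $\beta$ be a smooth function of it that rises from $0$ to $1$ in a short interval to the left of $\rho=1$, and falls back to $0$ in a short interval to the right. Put $v(x)=R^{3/2}(\beta\,\mathsf a_Re^{iRS})(Rx)$. Then
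\[
(P_0-\zeta_0)v=f^-+f^++O_B(R^{-1}),\qquad f^-+f^+=-2i\zeta_0R^{1/2}\big((V\beta)\,\mathsf a_Re^{iRS}\big)(Rx),
\]
where $f^-$ comes from the rising part of $\beta$ and $f^+$ from the falling part. Both are bounded in $B$. They are microlocalized in $\{\rho<R\}$ and in $\{p=\kappa,\ R<\rho<8R\}$, respectively. Moreover, integrating over the rising part,
\begin{equation}\label{e:neg}
\Im\la f^-,v\ra=-2\zeta_0\int\beta\,(V\beta)\,|\mathsf a_R|^2dy\le-1/C .
\end{equation}

Let $E$ be the outgoing solution for $F=(-f^-/(4\lambda_0),0)$. Here we subtract the negligible mean of $f^-$, and we conjugate $f^-$ if $\lambda_0<0$. By Step 1, $E$ is bounded in $\BB^*$ as $R\to\infty$. The limit of \eqref{e:opt} gives $\Im\la F,E\ra\ge0$. With our convention on conjugation, this means in both cases that
\begin{equation}\label{e:neg2}
\Im\la f^-,\psi\ra\le0 .
\end{equation}
Since $\M_0f^-$ lives on the other particles, the right-hand side of \eqref{e:P} is $f=f^-+O_{X^1}(1)$ on the particle under consideration.

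For fixed $R$, apply \eqref{e:mor} to the solutions with the same $F$, with $h=0$ and with $\delta\to0$. As $W_c(F)=0$, their measure $\mu^*$ vanishes, so the term $\eta|w(m)|$ disappears in the limit. The symbol $m$ is supported in $\{\rho\ge R\}$, away from $f^-$. We obtain $R^{-1}\|\Op(q_R)\psi\|^2=O(R^{-1/3})$. Choosing $q=1$ near the microsupport of $f^+$ gives $\la\psi,f^+\ra\to0$. Finally $\|v\|_{X^{-1}}=O(R^{-1/2})$, so
\[
\la f^-,v\ra=\la f,v\ra+o(1)=\la\psi,(P_0-\zeta_0)v\ra+o(1)=\overline{\la f^-,\psi\ra}+o(1).
\]
This contradicts \eqref{e:neg} and \eqref{e:neg2}.

By Steps 3 and 4, $W_c$ is positive on some plane wave. It is a real-analytic function of $(d,v)$, and part (iii) follows. \qed

\subsection{Shape of the hot spots}

\subsubsection{The direction of fastest opening carries no energy}

When $a_1<a_2$, there are outgoing radial rays along both axes. Those along the $x_2$-axis are unstable, and the uncertainty principle prevents a wave from remaining on them. This mechanism is that of \cite{HS,HMV}.

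\begin{lem}\label{l:sad}
Let $\psi$ be as in Lemma \ref{l:lim}, with $f\in B_2^*$. Then its measures at infinity are carried by $\{b=b_1\}$.
\end{lem}

\begin{proof}
We may assume that $a_1<a_2$. For real $q,q'\in\mathcal C_c^\infty(\Omega)$, put
\[
[q]_R=R^{1/2}\|\Op(q_R)\psi\|,\qquad\la q\ra_R=R\,w(q_R).
\]
An operator that is $O(R^{-j-l})$ in $\Psi^l$ for every $l$ sends $\psi\in B^*$ to a function of norm $O(R^{1/2-j})$. Hence \eqref{e:comp} and \eqref{e:FP} give
\begin{equation}\label{e:a}
\begin{gathered}
{}[q]_R\le CR,\qquad[qq']_R\le C(1+[q]_R),\qquad\la q\ra_R\ge-C\ \mbox{ if }q\ge0,\\
\la qq'\ra_R=R\,\Re\la\Op(q_R)\psi,\Op(q'_R)\psi\ra+O(1).
\end{gathered}
\end{equation}
Since $\|\Op(q_R)f\|=O(R^{-3/2})$, the equation gives $[(p-\kappa)q]_R\le C$. Using this bound to replace $e^{-2p}$ by $\zeta_0$ in the commutator, we get
\[
(P_0-\zeta_0)\Op(q_R)\psi=-2i\zeta_0R^{-1}\Op((Vq)_R)\psi+O_{L^2}(R^{-3/2}).
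\]
Pair this with $\Op(q'_R)\psi$ and use the symmetry of $P_0$. The result is
\begin{equation}\label{e:c}
|\la V(qq')\ra_R|\le C(1+[q]_R+[q']_R).
\end{equation}
These estimates are uniform on bounded sets of test functions.

Let $g$ be the product of $\chi_0$ and a function of the angles, and put $y(R)=[\phi g]_R$ for dyadic $R$. Let $\Xi(\rho)$ be a compactly supported weight such that $\Xi(R\,\cdot)$ is $O(\Xi_R)$ in $\mathcal C^\infty([2,6])$. Summing \eqref{e:c} over the dyadic partition gives
\begin{equation}\label{e:sum}
|w(V(\Xi g^2))|\le C\sum_R\Xi_RR^{-2}(1+y(R)).
\end{equation}
By \eqref{e:a}, a pointwise inequality between symbols of dyadic size $\Xi_R/R$ passes to $w$ with an error bounded by the same sum. We shall twice arrive at
\begin{equation}\label{e:it}
y(R)^2\le C+C\sum_{R'}\min\big\{(R'/R)^{\epsilon},(R/R')^2\big\}\,y(R')
\end{equation}
with some $\epsilon>0$. This inequality turns a bound $y\le KR^t$, with $K\ge1$ and $0\le t\le1$, into $y\le C\sqrt K\,R^{t/2}$, where $C$ does not depend on $K$ or $t$. Starting from $y\le CR$ and iterating, we conclude that $y$ is bounded.

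Call a point of $\Omega$ \emph{regular} if $[q]_R$ is bounded for some $q$ that does not vanish there. The regular set is open and dilation invariant, and it contains $\{p\ne\kappa\}$. By \eqref{e:a}, $[q]_R$ is bounded for every $q$ supported in this set. The set is also invariant under $V$. Indeed, if $q^t$ is the composition of $q$ with the flow, then \eqref{e:a} and \eqref{e:c} give $|\p_t\la(q^t)^2\ra_R|\le C(1+|\la(q^t)^2\ra_R|)$, and Gronwall's lemma applies.

\medskip\noindent
\textbf{Step 1.} The set $\{b<b_2\}$ is regular.

\medskip
Take $g=\chi_0G(b)$, where $G\ge0$ is nonincreasing and is positive exactly for $b<-b_2/2$. Take $\Xi=\Theta_R-\Theta_{R''}$ with $R''>R$. By \eqref{e:V},
\[
-V(\Xi g^2)-g^2V\Theta_{R''}\ge\frac{(\phi g)_R^2}{CR}.
\]
Since $\psi$ is outgoing, $w(g^2V\Theta_{R''})\to0$ as $R''\to\infty$. Hence \eqref{e:sum} gives \eqref{e:it}, and $\{b<-b_2/2\}$ is regular.

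Now follow a point with $b<b_2$ backwards on the torus. Since $b$ is monotone, it is constant on the limit set of this orbit. By Subsection \ref{s:rays}, the constant is $-b_1$ or $-b_2$. The orbit therefore meets the regular set.

\medskip\noindent
\textbf{Step 2.} The wave concentrates on the unstable curve.

\medskip
The outgoing radial rays with $b=b_2$ correspond to the points $\vartheta=\varphi=\pm\pi/2$. At either point, the linearization of \eqref{e:Y} is
\[
\begin{pmatrix}a_2&-a_2\\2a_1&-2a_2\end{pmatrix}.
\]
Its determinant is negative and its trace is $-a_2$. By the stable manifold theorem, there are smooth local coordinates $(u,s)$ on the torus and smooth functions $\alpha,\beta$ such that
\[
Yu=\alpha u,\qquad Ys=-\beta s,\qquad\alpha(0)>0,\qquad\beta(0)=a_2+\alpha(0).
\]
Also $V\rho=|x|\rho\upsilon$, where $\upsilon=\sigma^2\cos(\vartheta-\varphi)$ equals $a_2$ at the saddle. Choose $\epsilon>0$ and a neighborhood of the saddle in which $\alpha$, $\upsilon$ and $2\beta-(2+\epsilon)\upsilon$ have positive lower bounds. Put
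\[
g=\chi_0\,s\,\chi_1(u)\chi_2(s),\qquad\Xi=\rho^{2+\epsilon}\,\Theta_{R_0}(1-\Theta_{8R}).
\]
Here $\chi_1,\chi_2$ are even cutoffs with small supports, equal to one near zero and nonincreasing on $[0,\infty)$.

We have $b<b_2$ on $\{u=0,\ s\ne0\}$. By Step 1, we can take the support of $\chi_1$ so small that $\chi_1\chi_2'$ is supported in the regular set. When $V$ falls on $\chi_1$ or on $1-\Theta_{8R}$, it produces a nonpositive term. Therefore, for $\rho\ge8R_0$,
\[
-V(\Xi g^2)\ge C^{-1}|x|\,\Xi g^2-C|x|\,\Xi g_1^2,
\]
where $g_1$ is the product of $\chi_0$ and a function of the angles, and is supported in the regular set. The region $\rho\le8R_0$ contributes $O(1)$. From \eqref{e:sum} we get
\[
R^{\epsilon}y(R)^2\le C\sum_{R'\le64R}R'^{\,\epsilon}(1+y(R')).
\]
This implies \eqref{e:it}. Hence $\|\Op((\phi g)_R)\psi\|\le CR^{-1/2}$ for dyadic $R$, and by \eqref{e:a} for all $R$.

\medskip\noindent
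\textbf{Step 3.} We apply the uncertainty principle.

\medskip
Let $\mu$ be a measure at infinity. Take a point of the ray with $p=\kappa$ and $3<\rho<4$, and a small neighborhood of it in which $\phi g=s$. By Lemma \ref{l:lim}(iv), $\mu$ is carried there by $\{u=s=0\}$. Let $q=uq'$, where $q'\ge0$ is supported in this neighborhood. By Step 2,
\[
\big|\la i[\Op((\phi g)_R),\Op(q_R)]\psi,\psi\ra\big|\le CR^{-1/2}\|\Op(q_R)\psi\| .
\]
Along the sequence that defines $\mu$, the right-hand side tends to $C(\int q^2d\mu)^{1/2}=0$. By \eqref{e:comp}, the left-hand side tends to $|\int q'\{s,u\}\,d\mu|$. The bracket $\{s,u\}$ is a nonzero multiple of
\[
\{\vartheta,\varphi\}=-\frac{\cos(\vartheta-\varphi)}{|x||\xi|}\ne0 .
\]
So $\mu$ vanishes near the point, and by dilation on the whole ray.
\end{proof}

\subsubsection{Proof of Theorem \ref{t:spot}}

For $F=z_0E^i$, the limiting right-hand side in \eqref{e:P} belongs to $B_2^*$. Lemma \ref{l:sad} and \eqref{e:flux} therefore give $\Phi_R(b_1-b)\to0$. With $g=b_1-b\ge0$, the balance \eqref{e:bal} becomes
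\[
\int(b_1-b)\,d\mu^*+w_n(\chi_0\Theta_RVb)=o_R(1).
\]
Both terms are nonnegative up to $o_R(1)$. Hence $\mu^*$ is carried by $\{b=b_1\}$, and $w_n(\chi_0\Theta_RVb)=o_R(1)$.

Parametrize the set $\{b=b_1,\ p=\kappa\}$ by $x=\e/(a_1s)$, where $s>0$, $|\e|=1$ and $Q(\e)=a_1$. On this set $V|x|=-a_1|x|^2$, that is, $V=\p_s$. The transport equation in Lemma \ref{l:lim}(ii) then gives
\[
\mu^*=e^{-s}\,ds\otimes\omega^*(d\e)
\]
for a finite measure $\omega^*$.

We check that $\omega^*$ does not depend on the sequence. If a function $g$ of the angles satisfies $|Vg|\le CVb$, then \eqref{e:FP} gives $w_n(\chi_0\Theta_RVg)=o_R(1)$. By \eqref{e:bal}, $\int g\,d\mu^*=\lim_R\Phi_R(g)$, which depends only on the outgoing solution. There are enough such functions to determine $\omega^*$. If $a_1=a_2$, every smooth function of $2\vartheta-\varphi$ has $Vg=0$ by \eqref{e:Y}. If $a_1<a_2$, the function $b$ has exactly two maximum points on the torus. We then take a function of $b$ supported close to $b_1$, and keep only its part near one of the two points.

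Let $\omega_c$ be $\frac14|\eps_0^2-1|$ times the sum of the measures $\omega^*$ of the two charts at $c$. By \eqref{e:eta}, $\eta/(a_1\ell)\to1$. The theorem now follows from \eqref{e:vol}. \qed

\subsection{Temperature elevation: proof of Theorem \ref{t:temp}}

Let $K_h$ be the heat kernel of $\mathsf C^{-1}\nabla\cdot\gamma\nabla$ with respect to $\mathsf C\,d\x$. Then
\[
\tau(\x,t)=\int_0^t\!\!\int K_h(\x,\y,t')J(\y)\,d\y\,dt' .
\]
The kernel satisfies $0\le K_h\le Ct^{-3/2}e^{-|\x-\y|^2/(Ct)}$ and is H\"older continuous for $t>0$, with constants that depend only on the upper and lower bounds of the coefficients \cite{SC}. The coefficients converge almost everywhere, so $K_h\to K_0$ locally uniformly for $t>0$. The contribution of $t'<t_0$ to $\tau$ has $L^r$ norm at most
\[
C\|J\|_{L^1}\int_0^{t_0}t'^{\,-\frac32(1-\frac1r)}dt',
\]
which tends to zero with $t_0$ because $r<3$. The first limit thus follows from Theorem \ref{t:lap}(ii).

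Put $U^\ell(\y)=\ell\,\tau(c+\ell\y,t)$ and $J^\ell(\y)=\ell^3J(c+\ell\y)$. The Gaussian bound gives $|\p_t\tau|\le Ct^{-3/2}$. It follows that
\[
-\nabla\cdot\gamma(c+\ell\y)\nabla U^\ell=J^\ell+O(\ell^3),\qquad0\le U^\ell\le C|\y|^{-1}*J^\ell .
\]
The functions $J^\ell$ are bounded in $L^1$ and converge vaguely to the measure $J^0$ of Theorem \ref{t:spot}. Hence $U^\ell$ is bounded in $L^r_{loc}$ for all $r<3$. By the estimate for elliptic equations with measure data \cite{LSW}, it is also bounded in $W^{1,r'}_{loc}$ for $r'<3/2$. So it is precompact in $L^r_{loc}$.

The rescaled gap has thickness $O(\ell+h/\ell)$ on bounded sets, so $\gamma(c+\ell\y)\to\gamma_D$ almost everywhere. Every limit $U$ therefore satisfies $-\gamma_D\Delta U=J^0$ and $0\le U\le C|\y|^{-1}*J^0$. The function $U-U_c$ is harmonic, and the averages of its modulus over large balls tend to zero. Hence $U=U_c$.

Finally, $U_c$ is lower semicontinuous and $U_c(0)=W_c/(4\pi\gamma_D)$. If $a_1<a_2$ and $W_c>0$, then $U_c=+\infty$ on a half-line. The last two assertions follow. \qed

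\subsection{Wider gaps: proof of Theorem \ref{t:sharp}}

Write $T=T_h^k=\mathcal A-i\F^*\F$, with $\mathcal A$ self-adjoint. For $\eps=\eps'+i\delta$ with $\eps'\in I$, the number $\Im z$ is comparable to $\delta$, and $s=\Re z$ ranges in a fixed compact interval $I'\subset(0,1)\setminus\{\frac12\}$. By the resolvent identity and a change of variable, it suffices to prove that
\[
\mathcal J(F):=\int_{I'}\delta\,\|(s+i\delta-T)^{-1}F\|^2ds\to0\qquad\mbox{for }F=E^i .
\]
The semigroup $e^{-itT}$ is contractive, so Plancherel's theorem gives $\mathcal J(F)\le\pi\|F\|^2$. A plane wave is a locally uniform limit of Herglotz waves $\F^*g$. We may therefore take $F=\F^*g$ with $g\in L^2(\mathbb S^2)$ fixed. In the axisymmetric case we may also assume that $g$ has a single angular mode, and restrict all operators to that mode.

Set $n_h=h^{-1}$ in general and $n_h=h^{-1/2}$ in the axisymmetric case. By Lemma \ref{l:count}, $T_h^0$ has at most $Cn_h$ eigenvalues in a neighborhood of $I'$, and no other spectrum there. For any $\epsilon>0$, the difference $\mathcal A-T_h^0$ is the sum of an operator of norm at most $\epsilon$ and one of rank at most $C_\epsilon$, uniformly in $h$. The number of eigenvalues of $\mathcal A$ within $\epsilon$ of a point is thus at most $C_\epsilon$ plus the number of eigenvalues of $T^0_h$ within $2\epsilon$ of it. So $\mathcal A$ also has at most $Cn_h$ eigenvalues in a fixed neighborhood of $I'$.

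Let $E=(s+i\delta-T)^{-1}\F^*g$. Identity \eqref{e:opt} gives $\|\F E\|\le\|g\|$ and $\delta\|E\|^2\le\|g\|^2$. Since $(s+i\delta-\mathcal A)E=\F^*(g-i\F E)$, we also have
\[
\delta\|E\|^2\le4\|g\|^2\,\delta\,\|(s+i\delta-\mathcal A)^{-1}\F^*\|_{HS}^2=4\|g\|^2\int\frac{\delta\,d\mathfrak m(s')}{(s-s')^2+\delta^2}.
\]
Here $\mathfrak m$ is a measure on the spectrum of $\mathcal A$, of mass $\|\F\|_{HS}^2\le C$. Use the first bound when $s$ is within $L\delta$ of an eigenvalue, and the second bound elsewhere. This gives
\[
\mathcal J(F)\le C\big(Ln_h\delta+L^{-1}+\delta\big).
\]
By assumption $n_h\delta\to0$, and the choice $L=(n_h\delta)^{-1/2}$ ends the proof. \qed

\section{Concluding remarks}

When $\sqrt h\ll\delta\ll1$, a cluster of metallic particles heats its surroundings as a finite set of point sources located at its contacts. This happens at every negative permittivity other than $-1$, with no tuning to a resonance. By \eqref{e:opt}, the total strength of the sources is the extinction minus the scattered power of the limiting field, so it can be read from the far field. For two particles with one contact, Theorem \ref{t:temp} converts this measurement into a lower bound for the peak temperature.

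Several questions are not settled here. We do not describe the transition regime $\delta\asymp\sqrt h$, in which waves cross the gap and return. For clusters without symmetry, the range between $\delta\asymp h$ and $\delta\asymp\sqrt h$ also remains open. We have not treated the value $\eps_0=-1$ or degenerate contacts, and we give no upper bound for the peak temperature. Finally, the model uses a local permittivity, so it does not account for the nonlocal effects that appear in subnanometric gaps.

\appendix
\section{Analysis of the layer potentials near a contact point}\label{s:app}

\subsection{Proof of Lemma \ref{l:symb}}

Let $i\ne j$. The block $\mathcal S_{ij}$ of $\mathcal S_h$ has a smooth kernel, depending smoothly on the translations, except when both of its arguments are near a common contact point. There we use the coordinates of \eqref{e:Q}, attached to the particle $D_i+t_i$. The surface of $D_j+t_j$ is a graph $x_3=f_h(x)$, and the vertical gap is a smooth function $g_h\ge0$. We have $f_h-f_0=O(h)$ and $g_h-g_0=O(h)$ in $\mathcal C^\infty$, and $g_0=Q+O(|x|^3)$. Since $g_h$ is nonnegative and has bounded second derivatives, in a slightly smaller neighborhood we have
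\begin{equation}\label{e:gl}
|\nabla g_h|\le C\sqrt{g_h}.
\end{equation}

We use the classical fact that the single-layer potential of a smooth surface is a Poisson operator \cite{BdM}. At vertical distance $s\ge0$ from the graph of $f_h$, on a fixed side, it is given by a symbol $\mathsf k_h(x,s,\xi)$ with
\begin{equation}\label{e:poi}
|s^l\p_s^m\p_x^\alpha\p_\xi^\beta\mathsf k_h|\le C\la\xi\ra^{-1-l+m-|\beta|}\qquad\mbox{for all }l,m,\alpha,\beta .
\end{equation}
For $|\xi|\ge1$, and up to a term that satisfies \eqref{e:poi} with one more factor $\la\xi\ra^{-1}$, this symbol is
\begin{equation}\label{e:k0}
\frac{(1+|\nabla f_h|^2)^{1/2}}{2\pi}\int_\R\frac{e^{ist}\,dt}{|\xi\pm t\nabla f_h|^2+t^2},
\end{equation}
the sign depending on the side. One obtains these statements by flattening the graph and integrating the rational terms of a parametrix of the Laplacian by residues. The construction is smooth in the translation parameter, so $\mathsf k_h-\mathsf k_0$ satisfies \eqref{e:poi} with an additional factor $h$.

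The symbol of $\mathcal S_{ij}$ is $\mathsf k_h(x,g_h(x),\xi)$. Apply the chain rule. By \eqref{e:gl} and \eqref{e:poi}, a factor $(\nabla g_h)\p_s$ costs $\la\xi\ra^{1/2}$. A factor $(\p^\alpha g_h)\p_s$ with $|\alpha|\ge2$ costs $\la\xi\ra\le\la\xi\ra^{|\alpha|/2}$. Hence the symbol is bounded in $S^{-2}$.

The same argument applies to the nonnegative functions $(1-t)g_0+tg_h$. Differentiating in $t$, we find that the symbols for $h$ and for $0$ differ by an element of $hS^0$. The difference also lies in $S^{-2}$. Taking the geometric mean of the two sets of estimates, we see that it lies in $\sqrt h\,S^{-1}$.

Now let $h=0$. When $\nabla f_0=0$, the expression \eqref{e:k0} equals $e^{-s|\xi|}/(2|\xi|)$. We have $\nabla f_0=O(|x|)$ and $|x|^2\le Cg_0$, so by \eqref{e:poi} each factor vanishing at $x=0$ gains $\la\xi\ra^{-1/2}$. The same observation allows us to replace $g_0$ by $Q$, since the error has the size of $|x|^3e^{-|x|^2|\xi|/C}$. Thus the symbol of $\mathcal S_{ij}$ belongs to
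\[
\frac{e^{-p}}{2|\xi|}+S^{-3}+\sqrt h\,S^{-1}.
\]

The operators $\Lambda_i^{1/2}$ and $\Lambda_j^{1/2}$ are classical, with principal symbols $|\xi|^{1/2}(1+O(|x|^2+h))$. The area elements are $1+O(|x|^2+h)$, and a change of quantization contributes a term of lower order. Up to smoothing operators, the block $\M_{ij}$ is therefore a pseudodifferential operator in the common coordinate $x$. Its symbol is bounded in $S^0$ and belongs to $\frac12e^{-p}+S^{-1}+\sqrt h\,S^1$. It decreases rapidly in $\xi$ outside any fixed neighborhood of $x=0$. The common coordinate differs from the fixed chart on $\p D_j$ by a translation of size $O(h)$. This proves the assertions about $\M_h$.

Distinct contact points on one particle are separated. Hence the only terms of $\M_h^2$ that are not smoothing are the products $\M_{ij}\M_{ij}^*$ at a single contact point. The composition formula gives the stated symbol of $P_h$. \qed

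\subsection{Counting the resonances}

\begin{lem}\label{l:count}
Under the separation assumption of Theorem \ref{t:sharp}, the operator $\mathcal K^*_{D^h}$ has at most $C_\epsilon h^{-1}$ eigenvalues of modulus at least $\epsilon$. In the axisymmetric case, it has at most $C_\epsilon h^{-1/2}$ such eigenvalues in each angular mode.
\end{lem}

\begin{proof}
On $L^2(\Sigma)$, the diagonal part of $\mathcal K^*_{D^h}$ is a fixed compact operator. Let $\mathcal K'$ be the off-diagonal part. Suppose that there are $n$ eigenvalues of modulus at least $\epsilon$. Weyl's inequality between eigenvalues and singular values gives
\[
n\epsilon\le n\epsilon/2+C_\epsilon+\sqrt n\,\|\mathcal K'\|_{HS}.
\]
Hence $n\le C_\epsilon(1+\|\mathcal K'\|^2_{HS})$. The same holds in each angular mode.

Near a contact point we have $g_h(y)\ge(h+|y|^2)/C$. Let $\x,\y$ be points on the two surfaces, with coordinates $x,y$. Their distance is comparable to $g_h(y)+|x-y|$, and $|(\x-\y)\cdot\nu(\x)|\le C(g_h(y)+|x-y|^2)$. So the kernel of $\mathcal K'$ is bounded by a multiple of
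\[
\Pi(x,y)+\frac1{g_h(y)+|x-y|},\qquad\Pi(x,y):=\frac{g_h(y)}{(g_h(y)^2+|x-y|^2)^{3/2}} .
\]
The second term has bounded Hilbert--Schmidt norm, and $\iint\Pi^2\le C\int g_h^{-2}\,dy\le C/h$. This proves the first claim.

In the axisymmetric case the contact points lie on the axis and $g_h$ is radial. In one angular mode we may replace $\Pi$ by its average $\overline\Pi$ over rotations of $y$. The semigroup property of the Poisson kernel gives
\[
\iint\overline\Pi^{\,2}\le C\int\!\!\int_{-\pi}^\pi\frac{g_h(y)\,d\theta\,dy}{(g_h(y)+|y||\theta|)^3}\le C\int\frac{dy}{|y|\,g_h(y)}\le\frac C{\sqrt h}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math., 30 (1976), 1--38.

\bibitem{ARR} H. Ammari, F. Romero, and M. Ruiz, Heat generation with plasmonic nanoparticles, arXiv:1703.00422.

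\bibitem{Aub} A. Aubry, D. Y. Lei, A. I. Fern\'andez-Dom\'inguez, Y. Sonnefraud, S. A. Maier, and J. B. Pendry, Plasmonic light-harvesting devices over the whole visible spectrum, Nano Lett., 10 (2010), 2574--2579.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, and X. Claeys, Radiation condition for a non-smooth interface between a dielectric and a metamaterial, Math. Models Methods Appl. Sci., 23 (2013), 1629--1662.

\bibitem{BCR} A.-S. Bonnet-Ben Dhia, L. Chesnel, and M. Rihani, Maxwell's equations with hypersingularities at a conical plasmonic tip, arXiv:2010.08472.

\bibitem{BT} E. Bonnetier and F. Triki, On the spectrum of the Poincar\'e variational problem for two close-to-touching inclusions in 2D, Arch. Ration. Mech. Anal., 209 (2013), 541--567.

\bibitem{BdM} L. Boutet de Monvel, Boundary problems for pseudo-differential operators, Acta Math., 126 (1971), 11--51.

\bibitem{Dev} R. L. Devaney, Collision orbits in the anisotropic Kepler problem, Invent. Math., 45 (1978), 221--251.

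\bibitem{FMP} A. I. Fern\'andez-Dom\'inguez, S. A. Maier, and J. B. Pendry, Collection and concentration of light by touching spheres: a transformation optics approach, Phys. Rev. Lett., 105 (2010), 266807.

\bibitem{HMV} A. Hassell, R. Melrose, and A. Vasy, Spectral and scattering theory for symbolic potentials of order zero, Adv. Math., 181 (2004), 1--87.

\bibitem{HS} I. Herbst and E. Skibsted, Absence of quantum states corresponding to unstable classical channels, arXiv:0710.0594.

\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, Berlin, 1985.

\bibitem{JL} Y. Jung and M. Lim, Spectral analysis of the Neumann--Poincar\'e operator on the crescent-shaped domain and touching disks and analysis of plasmon resonance, arXiv:1810.12486.

\bibitem{LSW} W. Littman, G. Stampacchia, and H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa (3), 17 (1963), 43--77.

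\bibitem{NNB} K. V. Nerkararyan, S. K. Nerkararyan, and S. I. Bozhevolnyi, Plasmonic black-hole: broadband omnidirectional absorber of gap surface plasmons, Opt. Lett., 36 (2011), 4311--4313.

\bibitem{Per} K.-M. Perfekt, Plasmonic eigenvalue problem for corners: limiting absorption principle and absolute continuity in the essential spectrum, J. Math. Pures Appl., 145 (2021), 130--162.

\bibitem{PV} B. Perthame and L. Vega, Energy concentration and Sommerfeld condition for Helmholtz equation with variable index at infinity, arXiv:math/0607801.

\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom., 36 (1992), 417--450.

\bibitem{Sch} O. Schnitzer, Asymptotic approximations for the plasmon resonances of nearly touching spheres, arXiv:1807.01636.

\end{thebibliography}

\end{document}
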